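\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title{Preparing Circle Graph States With $o(n\log n)$ Entangling Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CZ-distance of an $n$-vertex graph is the least number of controlled-$Z$ gates that prepare its graph state on $n$ qubits when single-qubit Clifford gates are free.
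Davies and Jena showed that circle graphs have CZ-distance $\Oh(n\log n)$ and conjectured a matching lower bound.
We disprove this conjecture: every circle graph has CZ-distance $\Oh(n\log n/\log\log n)$.
For clique number $\omega$ our bound is $\Oh(n+n\log\omega/\log\log n)$, which is linear whenever $\omega$ is polylogarithmic in $n$.
The main tool is a mass production lemma, which also shows that $\Oh(n)$ gates per copy suffice when $\log n$ or more copies of a circle graph state are prepared together.

The same circuits perform an arbitrary permutation of $n$ fermionic modes in the Jordan--Wigner encoding with $\Oh(n\log n/\log\log n)$ two-qubit gates, without ancillas or measurements.
Finally, assuming Geelen's Weak Structural Conjecture, we extend the bound $\Oh(n\log n/\log\log n)$ to every proper vertex-minor-closed class of graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

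Graph states are a basic resource in quantum computation.
They are the input of measurement-based computation~\cite{RB01}, and every stabilizer state becomes a graph state after suitable single-qubit Clifford gates~\cite{VDD04}.
The state of an $n$-vertex graph $G$ is
\[
\ket{G}=2^{-n/2}\sum_{x\in\F^{V(G)}}(-1)^{Q_G(x)}\ket{x},
\qquad\text{where}\qquad
Q_G(x)=\sum_{uv\in E(G)}x_ux_v .
\]
The expensive part of preparing it is the two-qubit gates.
Accordingly, the \emph{CZ-distance} $\CZ(G)$ is the least number of controlled-$Z$ gates in an $n$-qubit circuit that maps $\ket{0^n}$ to $\ket{G}$ and whose other gates are single-qubit Clifford gates~\cite{DJ25}.

The maximum CZ-distance of an $n$-vertex graph is $\Theta(n^2/\log n)$, see~\cite{PMH08,DJ25}.
Single-qubit Clifford gates act on graph states by local complementations~\cite{VDD04}, so the natural classes in which to seek better bounds are those closed under vertex-minors.
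A central example is the class of \emph{circle graphs}, the intersection graphs of chords of a circle.
Its role for vertex-minors is that of planar graphs for minors~\cite{GKMW23}.
Davies and Jena~\cite{DJ25} obtained the following bounds on the CZ-distance:
\begin{itemize}
\item $\Oh(n)$ in every vertex-minor-closed class that omits some circle graph;
\item $4n\log\omega+7n$ for circle graphs of clique number $\omega$, and hence $\Oh(n\log n)$ for all circle graphs;
\item $\Oh(n\log n)$ in every proper vertex-minor-closed class, assuming Geelen's Weak Structural Conjecture.
\end{itemize}
Independently, Kumabe, Mori, and Yoshimura~\cite{KMY24} proved the bound $\Oh(n\log n)$ for circle graphs in a stronger model with ancillas and measurements.
Davies and Jena conjectured that the logarithmic factor is necessary, that is, that there are $n$-vertex circle graphs of CZ-distance $\Omega(n\log n)$~\cite[Conjecture~7.2]{DJ25}.

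We show that the conjecture is false.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Every $n$-vertex circle graph $G$ satisfies
\[
\CZ(G)\le (16+o(1))\,\frac{n\log n}{\log\log n}.
\]
\end{restatable}

The factor $\log\log n$ is also saved in the bound in terms of the clique number.
This extends the range in which the CZ-distance is linear from constant to polylogarithmic clique number.

\begin{restatable}{theorem}{thmclique}\label{thm:clique}
Every $n$-vertex circle graph $G$ of clique number $\omega$ satisfies
\[
\CZ(G)=\Oh\Bigl(n+\frac{n\log\omega}{\log\log n}\Bigr).
\]
\end{restatable}

Behind both theorems is the fact that each additional copy of a circle graph state needs only linearly many gates.
We write $tG$ for the disjoint union of $t$ copies of $G$.

\begin{restatable}{theorem}{thmcopies}\label{thm:copies}
For every $n$-vertex circle graph $G$ and every $t\ge 1$,
\[
\CZ(tG)\le 12tn+\Oh(n\log n/\log\log n).
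\]
\end{restatable}

To exploit repetition inside a single graph, we express $Q_G$ through the sign of a permutation and carry out this permutation by radix sort.
Each pass of the sort breaks into one transposition of a grid and many small permutations.
The small permutations have so few isomorphism types that nearly all of them are additional copies.

Treating equal small blocks together is a classical idea of Lupanov~\cite{Lup56}, and Patel, Markov, and Hayes~\cite{PMH08} used it for CNOT circuits.
Savings from evaluating one function on many inputs go back to Uhlig~\cite{Uhl74}; see Kretschmer~\cite{Kre23} for quantum versions.
Those mass production theorems concern functions of exponential complexity, whereas ours rests on a special property of the forms $Q_G$.
A factor $\log\log n$ can also be saved when counting inversions on a word RAM~\cite{Die89}, but that saving comes from processing many bits in one step, which a two-qubit gate cannot do.

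Signs of permutations also govern the simulation of fermions by qubits.
In the Jordan--Wigner encoding, a permutation $\pi$ of $n$ fermionic modes acts as the unitary
\[
U_\pi\ket{x_1,\dots,x_n}=(-1)^{\sum_{i<j,\ \pi(i)>\pi(j)}x_ix_j}\,\ket{x_{\pi^{-1}(1)},\dots,x_{\pi^{-1}(n)}} .
\]
Maskara et al.~\cite{MKGL25} and Constantinides et al.~\cite{CYD25} implement $U_\pi$ in polylogarithmic depth by divide and conquer, using $\Oh(n\log n)$ gates.
We obtain a smaller gate count, although we make no attempt to keep the depth small.
As everywhere in this paper, a gate may act on any pair of qubits.

\begin{restatable}{corollary}{corfermion}\label{cor:fermion}
For every permutation $\pi$ of $n$ modes, $U_\pi$ has an $n$-qubit circuit consisting of $\Oh(n\log n/\log\log n)$ CNOT and CZ gates.
\end{restatable}

Our last result goes beyond circle graphs.
Geelen's Weak Structural Conjecture (see~\cite{McC21,DJ25}) states that for every proper vertex-minor-closed class $\cF$ there are $k$ and $p$ such that every $k$-rank-connected graph in $\cF$ is a rank-$p$ perturbation of a circle graph.
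These terms are defined in Section~\ref{sec:prelim}.
Davies and Jena handle cuts of small rank by a recursion that itself spends $\Oh(n\log n)$ gates, so Theorem~\ref{thm:main} cannot simply be inserted into their argument.
We give a cheaper recursion.

\begin{restatable}{theorem}{thmclasses}\label{thm:classes}
Let $k,p\ge1$, and let $\cF$ be a class of graphs, closed under induced subgraphs, in which every $k$-rank-connected graph is a rank-$p$ perturbation of a circle graph.
Then every $n$-vertex graph $G\in\cF$ satisfies $\CZ(G)=\Oh_{k,p}(n\log n/\log\log n)$.
\end{restatable}

This improves the main theorem of~\cite{DJ25} under the same hypothesis.
The next statement is the only conditional one in the paper.

\begin{corollary}\label{cor:geelen}
If Geelen's Weak Structural Conjecture holds, then the $n$-vertex graphs of any proper vertex-minor-closed class have CZ-distance $\Oh(n\log n/\log\log n)$.
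\end{corollary}

Section~\ref{sec:prelim} sets up the circuit model.
Section~\ref{sec:perm} treats permutation graphs and proves Corollary~\ref{cor:fermion}.
Theorems~\ref{thm:main}--\ref{thm:copies} are derived in Section~\ref{sec:circle}, and Theorem~\ref{thm:classes} in Section~\ref{sec:classes}.
Section~\ref{sec:concl} lists the questions that remain.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are to base $2$.
Vectors, matrices, and the forms $Q_G$ are over $\F$.
We write $G[X]$ for the subgraph induced by $X$, and $G-X$ for $G[V(G)\setminus X]$.
For graphs $G$ and $H$ on the same vertex set, $G\triangle H$ is the graph whose edges lie in exactly one of them.
Thus $Q_{G\triangle H}=Q_G+Q_H$.

\medskip\noindent\textbf{Circuits.}
Our circuits have a purely classical description.
There is a one-bit \emph{register} $x_v$ for every element $v$ of a finite set $V$, and there is a \emph{phase} in $\F$, initially $0$.
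For distinct $u,v\in V$, the gate $\CNOT(u,v)$ adds $x_u$ to $x_v$, and the gate $\CZ(u,v)$ adds $x_ux_v$ to the phase.

\begin{definition}
A sequence of such gates \emph{realizes} a function $Q\colon\F^V\to\F$ if, on every input $x$, it returns all registers to their initial values and ends with phase $Q(x)$.
The least length of such a sequence is $\cost(Q)$.
For a graph $G$ with vertex set $V$, we put $\cost(G)=\cost(Q_G)$.
\end{definition}

Read as a quantum circuit, a sequence realizing $Q$ maps $\ket{x}$ to $(-1)^{Q(x)}\ket{x}$.
Applying Hadamard gates to $\ket{0^n}$ and then a circuit realizing $Q_G$ therefore produces $\ket{G}$.
A CNOT gate is a CZ gate conjugated by a Hadamard gate, so
\begin{equation}\label{eq:cz}
\CZ(G)\le\cost(G)\le|E(G)|.
\end{equation}
All our bounds are proved for $\cost(G)$.

When a circuit realizing $Q$ is run inside a larger circuit, it adds to the phase the value of $Q$ at the current contents of its registers, and it leaves those contents unchanged.
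In particular, $\cost(Q+Q')\le\cost(Q)+\cost(Q')$.
Also, if a linear map $L$ is performed by $s$ CNOT gates, then $\cost(Q\circ L)\le\cost(Q)+2s$: we perform $L$, realize $Q$, and \emph{undo} $L$ by running its gates in reverse order.

\begin{lemma}\label{lem:compare}
Let $X$ and $Y$ be disjoint sets of registers, and let $\kappa\colon X\cup Y\to\mathbb{Z}$.
Then the function
\[
\sum_{u\in X,\ v\in Y,\ \kappa(u)<\kappa(v)}x_ux_v
\]
has cost at most $2|X|+|Y|$.
\end{lemma}
\begin{proof}
List $X$ as $u_1,\dots,u_s$ in nondecreasing order of $\kappa$, and apply $\CNOT(u_i,u_{i+1})$ for $i=1,\dots,s-1$.
Register $u_i$ now holds the sum of the inputs at $u_1,\dots,u_i$.
For each $v\in Y$, apply $\CZ(u_i,v)$ for the largest $i$ with $\kappa(u_i)<\kappa(v)$, if there is one.
Then undo the CNOT gates.
\end{proof}

\medskip\noindent\textbf{Orders and permutation graphs.}
For linear orders $\alpha$ and $\beta$ on $V$, let $\Inv(\alpha,\beta)$ be the graph on $V$ whose edges are the pairs on which $\alpha$ and $\beta$ disagree.
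Graphs of this form are \emph{permutation graphs}.
Any three orders satisfy $\Inv(\alpha,\gamma)=\Inv(\alpha,\beta)\triangle\Inv(\beta,\gamma)$.
Hence $d(\alpha,\beta)=\cost(\Inv(\alpha,\beta))$ is symmetric and obeys
\begin{equation}\label{eq:triangle}
d(\alpha,\gamma)\le d(\alpha,\beta)+d(\beta,\gamma).
\end{equation}
For $f\colon V\to\mathbb{Z}$, we denote by $(f,\alpha)$ the order that compares elements by $f$ and breaks ties by $\alpha$.
In other words, $(f,\alpha)$ results from a stable sort of $\alpha$ with key $f$.
We abbreviate $(f,(g,\alpha))$ to $(f,g,\alpha)$.

\medskip\noindent\textbf{Vertex-minors and cut-rank.}
A \emph{local complementation} complements the subgraph induced by the neighborhood of one vertex.
A \emph{vertex-minor} is obtained by local complementations and vertex deletions.
A class of graphs is \emph{proper} if it omits some graph.

The \emph{cut-rank} $\rho_G(X)$ of $X\subseteq V(G)$ is the rank of the submatrix of the adjacency matrix with rows $X$ and columns $V(G)\setminus X$.
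Following~\cite{DJ25}, we call $G$ \emph{$k$-rank-connected} if it has at least $2k$ vertices and $\rho_G(X)\ge\min\{|X|,|V(G)\setminus X|,k\}$ for all $X$.
A \emph{rank-$p$ perturbation} of $G$ is obtained by adding a symmetric matrix of rank at most $p$ to the adjacency matrix and then setting the diagonal to zero.

\section{Circuits for permutation graphs}\label{sec:perm}

The goal of this section is the bound $d(\alpha,\beta)=\Oh(n\log n/\log\log n)$ for any two orders on $n$ elements.
We start with mass production.
No circuit of linear size is known for the quadratic form of a permutation graph, but the associated \emph{bilinear} form has one, and only the bilinear form is needed to merge two copies into one.

\begin{lemma}\label{lem:mass}
For every $m$-vertex permutation graph $H$ and every $t\ge1$,
\[
\cost(tH)\le\cost(H)+8m(t-1).
\]
\end{lemma}
\begin{proof}
Let $H=\Inv(\alpha,\beta)$.
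For $y,z\in\F^{V(H)}$, put
\[
B(y,z)=Q_H(y+z)+Q_H(y)+Q_H(z)=\sum_{uv\in E(H)}(y_uz_v+y_vz_u).
\]
An ordered pair $(u,v)$ of distinct vertices forms an edge if and only if exactly one of $u<_\alpha v$ and $u<_\beta v$ holds.
Therefore
\[
B(y,z)=\sum_{u<_\alpha v}y_uz_v+\sum_{u<_\beta v}y_uz_v .
\]
If $y$ and $z$ occupy disjoint sets of registers, then each of the two sums has cost at most $3m$ by Lemma~\ref{lem:compare}, with $\kappa$ the position in $\alpha$ or in $\beta$.
So $B$ has cost at most $6m$.

Let $R_1,\dots,R_t$ be the sets of registers of the $t$ copies, and let $y^1,\dots,y^t$ be their inputs.
We use the following circuit, in which additions are coordinatewise.

\medskip
\begin{algorithm}[H]
\For{$i=2,\dots,t$}{
realize $B$ on the current contents of $R_1$ and $R_i$\label{ln:b}\;
add $R_i$ to $R_1$\;
}
realize $Q_H$ on $R_1$\label{ln:q}\;
\For{$i=2,\dots,t$}{add $R_i$ to $R_1$\;}
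\caption{$\textsc{Copies}(H,t)$}
\end{algorithm}
\medskip

The last loop restores $R_1$, and the other registers end with their initial values as well.
Write $s^i=y^1+\dots+y^i$.
In iteration $i$, line~\ref{ln:b} adds to the phase
\[
B(s^{i-1},y^i)=Q_H(s^i)+Q_H(s^{i-1})+Q_H(y^i).
\]
These terms sum to $Q_H(s^t)+\sum_{i=1}^tQ_H(y^i)$, and line~\ref{ln:q} cancels $Q_H(s^t)$.
Thus the circuit realizes $Q_{tH}$.
It has at most $\cost(H)+(t-1)(6m+2m)$ gates.
\end{proof}

There are few small permutation graphs, so a disjoint union of many of them consists mostly of repetitions.

\begin{lemma}\label{lem:blocks}
Let $b\ge2$, and let $G$ be an $n$-vertex disjoint union of permutation graphs with at most $b$ vertices each.
Then $\cost(G)\le 8n+b^{b+2}$.
\end{lemma}
\begin{proof}
The parts fall into at most $1!+\dots+b!\le b^b$ isomorphism classes.
Apply Lemma~\ref{lem:mass} to each class.
By~\eqref{eq:cz}, one member of a class has cost at most $b^2$.
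The remaining terms sum to at most $8n$.
\end{proof}

The second ingredient exchanges row order and column order in a grid.
Circuits of linear size for this task are known in fermionic simulation~\cite{JSKSB18,MKGL25}.
We need a version without ancillas in which a cell may contain any number of elements.

\begin{lemma}\label{lem:grid}
Let $\alpha$ be a linear order on an $n$-element set $V$, and let $f,g\colon V\to\mathbb{Z}$ take at most $s$ and at most $b$ values, respectively.
Then
\[
d\bigl((f,g,\alpha),(g,f,\alpha)\bigr)\le 3n+2sb.
\]
\end{lemma}
\begin{proof}
Call the level sets of $f$ \emph{rows} and those of $g$ \emph{columns}.
The two orders agree on every pair that lies in one row or in one column.
The function to be realized is therefore
\begin{equation}\label{eq:grid}
\sum_{f(u)<f(v),\ g(u)>g(v)}x_ux_v .
\end{equation}

We process the rows in increasing order of $f$.
For each column that meets an already processed row, we maintain an \emph{accumulator}.
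This is a register in that column and in a processed row, and it holds the sum of the inputs of the column over all processed rows.
Registers in unprocessed rows still hold their inputs.

To process a row $Y$, let $X$ be the current set of accumulators and apply Lemma~\ref{lem:compare} with $\kappa=-g$.
This takes at most $2b+|Y|$ gates and adds exactly those terms of~\eqref{eq:grid} that have $v\in Y$.
Then go through the elements $v\in Y$.
If the column of $v$ has an accumulator, add $x_v$ to it; otherwise make $v$ its accumulator.
After the last row, undo all additions to accumulators.
There are at most $n$ such additions, so the total number of gates is at most $2sb+n+2n$.
\end{proof}

The two ingredients give a stable sort of linear cost for keys with almost $\log n$ different values.

\begin{lemma}\label{lem:digit}
Let $\alpha$ be a linear order on an $n$-element set $V$, and let $b\ge2$ be an integer with $b^{b+2}\le n$.
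Then $d(\alpha,(g,\alpha))\le16n$ for every $g\colon V\to\{0,\dots,b-1\}$.
\end{lemma}
\begin{proof}
Cut $\alpha$ into $s=\lceil n/b\rceil$ consecutive blocks of at most $b$ elements, and let $f(v)$ be the index of the block containing $v$.
Since $f$ is nondecreasing along $\alpha$, we have $(f,\alpha)=\alpha$, and hence $(g,f,\alpha)=(g,\alpha)$.

The orders $\alpha$ and $(f,g,\alpha)$ disagree only within blocks.
By Lemma~\ref{lem:blocks}, $d(\alpha,(f,g,\alpha))\le 9n$.
As $sb\le2n$, Lemma~\ref{lem:grid} gives $d((f,g,\alpha),(g,f,\alpha))\le7n$.
The claim follows from~\eqref{eq:triangle}.
\end{proof}

For $n\ge2^{16}$, we set
\[
b(n)=\Bigl\lfloor\frac{\log n}{\log\log n}\Bigr\rfloor-2 .
\]
Then $2\le b(n)\le\log n$, and so $b(n)^{b(n)+2}\le(\log n)^{\log n/\log\log n}=n$.
Moreover, $\log b(n)=(1-o(1))\log\log n$.
Graphs with fewer than $2^{16}$ vertices have bounded cost and do not affect our asymptotic statements.

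\begin{lemma}\label{lem:radix}
Let $\alpha$ be a linear order on a set $V$ of size $n\ge2^{16}$.
For every $h\colon V\to\{0,\dots,k-1\}$,
\[
d(\alpha,(h,\alpha))\le16n\Bigl\lceil\frac{\log k}{\log b(n)}\Bigr\rceil .
\]
In particular, every $n$-vertex permutation graph has cost at most $(16+o(1))\,n\log n/\log\log n$.
\end{lemma}
\begin{proof}
Let $\ell=\lceil\log k/\log b(n)\rceil$, and let $g_1(v),\dots,g_\ell(v)$ be the digits of $h(v)$ in base $b(n)$, the least significant one first.
Put $\alpha_0=\alpha$ and $\alpha_i=(g_i,\alpha_{i-1})$.
The order $\alpha_\ell$ compares elements by $g_\ell,\dots,g_1$ in turn and finally by $\alpha$, so it equals $(h,\alpha)$.
By Lemma~\ref{lem:digit}, $d(\alpha_{i-1},\alpha_i)\le16n$ for every $i$, and~\eqref{eq:triangle} gives the first claim.

For the graph $\Inv(\alpha,\beta)$, let $h(v)$ be the number of elements that precede $v$ in $\beta$.
Then $(h,\alpha)=\beta$, and we may take $k=n$.
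\end{proof}

The application to fermions is now immediate.

\corfermion*
\begin{proof}
The exponent in the definition of $U_\pi$ is $Q_H(x)$ for the permutation graph $H$ whose edges are the inversions of $\pi$.
We realize it by Lemma~\ref{lem:radix}.
We then permute the qubits with at most $n-1$ swaps, each made of three CNOT gates.
\end{proof}

\section{Circle graphs}\label{sec:circle}

A circle graph differs from a permutation graph by an interval graph.
Interval graphs are handled by a sweep with one accumulator, a technique used in~\cite{KMY24,DJ25}.

\begin{lemma}\label{lem:interval}
Every $n$-vertex interval graph $I$ satisfies $\cost(I)\le4n$.
\end{lemma}
\begin{proof}
Represent $I$ as the intersection graph of intervals with distinct endpoints, and fix a vertex $z$.
Scan the endpoints of the other intervals from left to right.
At the left endpoint of $v$, apply $\CZ(z,v)$ and then $\CNOT(v,z)$.
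At the right endpoint of $v$, apply $\CNOT(v,z)$ again.

Throughout the scan, register $z$ holds its own input plus the inputs of the currently open intervals.
So it is restored at the end, and the phase is $Q_{I-z}(x)+x_z\sum_{v\ne z}x_v$.
Finish by applying $\CZ(z,v)$ for every $v\ne z$ that is not adjacent to $z$.
\end{proof}

Let $G$ be a circle graph, represented by chords with distinct endpoints.
Cutting the circle open turns the chords into intervals.
Two vertices are adjacent exactly when their intervals intersect and neither contains the other.
Let $I$ be the intersection graph of the intervals, and let $\lambda$ and $\mu$ order the vertices by their left and by their right endpoints, respectively.
One interval contains another exactly when $\lambda$ and $\mu$ disagree on the pair.
Hence
\begin{equation}\label{eq:circle}
G=I\triangle\Inv(\lambda,\mu).
\end{equation}
We keep this notation in the three proofs below.

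\thmmain*
\begin{proof}
By~\eqref{eq:cz}, \eqref{eq:circle}, and Lemma~\ref{lem:interval}, we have $\CZ(G)\le\cost(G)\le4n+d(\lambda,\mu)$.
Lemma~\ref{lem:radix} bounds the last term.
\end{proof}

As in~\cite{DJ25}, the dependence on the clique number comes from a theorem of Davies and McCarty~\cite{DM21}: every circle graph of clique number at most $\omega$ has a proper coloring with $7\omega^2$ colors.

\thmclique*
\begin{proof}
Let $h\colon V(G)\to\{0,\dots,7\omega^2-1\}$ be a proper coloring.
By~\eqref{eq:triangle},
\[
d(\lambda,\mu)\le d(\lambda,(h,\lambda))+d((h,\lambda),(h,\mu))+d((h,\mu),\mu).
\]
Lemma~\ref{lem:radix} applies to the first and the last term.
For the middle term, note that $(h,\lambda)$ and $(h,\mu)$ disagree exactly on the nested pairs of intervals of the same color.
Intervals of the same color are nonadjacent in $G$, so they are nested if and only if they intersect.
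Thus $\Inv((h,\lambda),(h,\mu))$ is a disjoint union of interval graphs, and its cost is at most $4n$.
Together with~\eqref{eq:circle}, this yields
\[
\cost(G)\le8n+32n\Bigl\lceil\frac{\log(7\omega^2)}{\log b(n)}\Bigr\rceil=\Oh\Bigl(n+\frac{n\log\omega}{\log\log n}\Bigr).\qedhere
\]
\end{proof}

\thmcopies*
\begin{proof}
Put $H=\Inv(\lambda,\mu)$, so that $tG=(tI)\triangle(tH)$.
Lemma~\ref{lem:interval} gives $\cost(tI)\le4tn$, and Lemma~\ref{lem:mass} gives $\cost(tH)\le8tn+\cost(H)$.
It remains to bound $\cost(H)$ by Lemma~\ref{lem:radix}.
\end{proof}

\section{Vertex-minor-closed classes}\label{sec:classes}

To prove Theorem~\ref{thm:classes}, we have to deal with perturbations and with cuts of small rank.
Davies and Jena~\cite{DJ25} showed that a perturbation of bounded rank changes the CZ-distance by $\Oh(n)$.
The same holds for the cost.

\begin{lemma}\label{lem:perturb}
If $G$ is a rank-$p$ perturbation of an $n$-vertex graph $H$, then $\cost(G)\le\cost(H)+(2^{p+1}+4)n$.
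\end{lemma}
\begin{proof}
Partition the vertices into at most $2^p$ classes according to their rows in the added matrix.
This matrix is symmetric, so it is constant on every product of two classes.
Hence $G\triangle H$ is an edge-disjoint union of complete graphs on classes and complete bipartite graphs between classes.
The complete graphs have total cost at most $4n$ by Lemma~\ref{lem:interval}.
The complete bipartite graph between $X$ and $Y$ has cost at most $2(|X|+|Y|)$ by Lemma~\ref{lem:compare}, and each class occurs in fewer than $2^p$ such pairs.
\end{proof}

The next lemma replaces one side of a cut by a few representatives, as in~\cite{DJ25}.
By grouping equal columns~\cite{Lup56,PMH08}, we make the overhead per vertex independent of the rank when the side is large.

\begin{lemma}\label{lem:split}
Let $Y\subseteq V(G)$ and $r=\rho_G(Y)$.
There is a set $W\subseteq Y$ of size $w=|Y|-r$ such that
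\[
\cost(G)\le\cost(G-W)+\cost(G[W])+\Delta,
\qquad\text{where}\qquad
\Delta=6w+3r\min\{w,2^r\}+r^2 .
\]
\end{lemma}
\begin{proof}
Let $A$ be the adjacency matrix of $G$, and let $X=V(G)\setminus Y$.
Choose $R\subseteq Y$ indexing a row basis of $A[Y,X]$, and put $W=Y\setminus R$.
Then $A[W,X]=M^{\mathsf T}A[R,X]$ for some $R\times W$ matrix $M$.
Denote the inputs on $X$, $R$, and $W$ by $x$, $u$, and $y$.
The edges between $Y$ and $X$ contribute $(u+My)^{\mathsf T}A[R,X]\,x$ to $Q_G$.
Consequently,
\begin{equation}\label{eq:split}
\begin{split}
Q_G(x,u,y)={}&Q_{G-W}(x,u+My)+Q_{G[R]}(u+My)\\
&+Q_{G[R]}(u)+u^{\mathsf T}A[R,W]\,y+Q_{G[W]}(y).
\end{split}
\end{equation}

Let $s=2w+r\min\{w,2^r\}$.
The substitution $u\mapsto u+My$ can be performed by $s$ CNOT gates as follows.
Partition $W$ into at most $\min\{w,2^r\}$ groups with equal columns in $M$.
In each group, add all registers to one of them.
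Add this register to the at most $r$ registers of $R$ prescribed by the common column, and undo the additions within the group.
The same procedure for the columns of $A[R,W]$, with CZ gates in the middle step, realizes $u^{\mathsf T}A[R,W]\,y$ with at most $s$ gates.

So the first line of~\eqref{eq:split} has cost at most $\cost(G-W)+\binom r2+2s$, and the second has cost at most $\binom r2+s+\cost(G[W])$.
\end{proof}

Applying Lemma~\ref{lem:split} to a balanced cut costs $\Omega(n)$ gates and only halves the graph.
We therefore descend through $t$ cuts before applying it once.
Call a set $U$ \emph{deficient} in a graph $H$ if $\rho_H(U)<|U|$.
Equivalently, some nonzero vector supported in $U$ is mapped by the adjacency matrix of $H$ to a vector supported in $U$.
Note that $V(H)$ is deficient whenever it is nonempty.

\begin{lemma}\label{lem:piece}
Let $k,t\ge1$ and $q=2^tk$.
Let $G$ be a graph with $n\ge1$ vertices and no deficient set of size at most $2q^2$.
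Then there is $Y\subseteq V(G)$ with $\rho_G(Y)\le q$ and $|Y|>2q$ such that $G[Y]$ is $k$-rank-connected or $|Y|\le n/2^t$.
\end{lemma}
\begin{proof}
We construct sets $Y_0,Y_1,\dots$ satisfying
\[
2q<|Y_i|\le n/2^i
\qquad\text{and}\qquad
\rho_G(Y_i)\le(2^i-1)k .
\]
Since $V(G)$ is deficient, $n>2q^2$, and we can take $Y_0=V(G)$.
If we reach $Y_t$, then it is the required set.
Suppose that $Y_i$ is given for some $i<t$.
Let $r=\rho_G(Y_i)$, so that $2r<q$, and let $A$ be the adjacency matrix of $G$.

Start with $Z=Y_i$ and repeat the following step for $j=1,2,\dots$ as long as $G[Z]$ has a deficient set $U_j$ of size at most $2q$.
Choose a nonzero vector $x^j$ supported in $U_j$ such that $Ax^j$ vanishes on $Z\setminus U_j$, and delete from $Z$ one vertex $v_j$ of the support of $x^j$.

We claim that there are at most $r$ steps.
Otherwise let $U=U_1\cup\dots\cup U_{r+1}$.
The vectors $x^1,\dots,x^{r+1}$ are linearly independent, because $x^j$ is nonzero at $v_j$ and all later vectors are zero there.
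Each $Ax^j$ vanishes on $Y_i\setminus U$, because the vertices deleted before step $j$ lie in $U$.
As $\rho_G(Y_i)=r$, there is a nonzero linear combination $x$ of these vectors such that $Ax$ also vanishes outside $Y_i$.
Then $x$ and $Ax$ are both supported in $U$.
So $U$ is deficient in $G$ and $|U|\le2q(r+1)\le2q^2$, a contradiction.

Consider the final set $Z$.
Removing one vertex from a set increases its cut-rank by at most one, so $\rho_G(Z)\le2r<q$.
The set $Z$ is nonempty, and hence deficient in $G[Z]$.
Since the process has stopped, $|Z|>2q\ge2k$.
If $G[Z]$ is $k$-rank-connected, we finish with $Y=Z$.

Otherwise there is $S\subseteq Z$ with $\rho_{G[Z]}(S)<\min\{|S|,|Z\setminus S|,k\}$, and by symmetry we may assume $|S|\le|Z|/2$.
This set is deficient in $G[Z]$, so $|S|>2q$.
Moreover,
\[
\rho_G(S)\le\rho_{G[Z]}(S)+\rho_G(Z)\le k+2r\le(2^{i+1}-1)k .
\]
Thus we can continue with $Y_{i+1}=S$.
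\end{proof}

We now have all the tools for Theorem~\ref{thm:classes}.

\thmclasses*
\begin{proof}
The plan is to detach a set $W$ by Lemma~\ref{lem:split} in such a way that $G[W]$ is either cheap by itself or so much smaller than $G$ that the induction pays for the overhead $\Delta$.

Define $\psi(x)=\log x/\log\log x$ for $x\ge16$, and $\psi(x)=2$ for $0\le x\le16$.
This function is nondecreasing.
Every induced subgraph of a rank-$p$ perturbation of a circle graph is again such a perturbation.
By Lemma~\ref{lem:perturb} and the proof of Theorem~\ref{thm:main}, there is a constant $C_0=C_0(p)$ such that every $m$-vertex graph of this kind has cost at most $C_0m\psi(m)$.

For large $n$, put
\[
t=\bigl\lfloor\tfrac18\log\log n\bigr\rfloor
\qquad\text{and}\qquad
q=2^tk\le k(\log n)^{1/8}.
\]
We have $\psi(\sqrt n)=(1/2+o(1))\psi(n)$.
Since the derivative of $L/\log L$ is $(1+o(1))/\log L$, we also have $\psi(n)-\psi(n/2^t)=1/8+o(1)$.
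Hence there is $n_0=n_0(k)$ such that for all $n\ge n_0$ we have $t\ge1$ and
\begin{gather}
44q^4\le\psi(n),\qquad 10q\le\psi(n)-\psi(\sqrt n),\label{eq:large1}\\
3q2^q+q^2\le\sqrt n,\qquad \psi(n)-\psi(n/2^t)\ge1/10.\label{eq:large2}
\end{gather}
Let $C=\max\{n_0,C_0+1,70\}$.
We prove by induction on $n$ that every $n$-vertex graph $G\in\cF$ has $\cost(G)\le Cn\psi(n)$.
For $n<n_0$ this follows from~\eqref{eq:cz}, so let $n\ge n_0$.

In each case below, we choose a set $Y$ with $r=\rho_G(Y)<|Y|$ and take $W$, $w$, and $\Delta$ from Lemma~\ref{lem:split}.
Then $w\ge1$, and the induction hypothesis gives $\cost(G-W)\le C(n-w)\psi(n)$.
So it suffices to show that
\begin{equation}\label{eq:goal}
\cost(G[W])+\Delta\le Cw\psi(n).
\end{equation}

\medskip\noindent\textsl{Case 1: $G$ has a deficient set $Y$ of size at most $2q^2$.}
Both $w$ and $r$ are at most $2q^2$.
The left side of~\eqref{eq:goal} is at most $w^2+6w+3rw+r^2\le44q^4$, which is at most $\psi(n)$ by~\eqref{eq:large1}.

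\medskip
In the remaining cases, $G$ has no such set, and we take $Y$ from Lemma~\ref{lem:piece}.
Then $r\le q<w$, and therefore $\Delta\le10qw$.
Moreover, $G[Y]$ is $k$-rank-connected or $w\le n/2^t$.

\medskip\noindent\textsl{Case 2: $G[Y]$ is $k$-rank-connected.}
As $G[Y]\in\cF$, it is a rank-$p$ perturbation of a circle graph.
Hence $\cost(G[W])\le C_0w\psi(n)$.
By~\eqref{eq:large1}, $\Delta\le w\psi(n)$, and~\eqref{eq:goal} follows from $C\ge C_0+1$.

\medskip\noindent\textsl{Case 3: $w\le\sqrt n$.}
By induction and~\eqref{eq:large1},
\[
\cost(G[W])+\Delta\le Cw\psi(\sqrt n)+10qw\le Cw\psi(n).
\]

\medskip\noindent\textsl{Case 4: $\sqrt n<w\le n/2^t$.}
The first inequality in~\eqref{eq:large2} gives $\Delta\le6w+3q2^q+q^2\le7w$.
By induction, the second inequality in~\eqref{eq:large2}, and $C\ge70$,
\[
\cost(G[W])+\Delta\le Cw\psi(n/2^t)+7w\le Cw\psi(n).
\]

This establishes~\eqref{eq:goal} in all cases, and the theorem follows from~\eqref{eq:cz}.
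\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that circle graph states, and permutations of fermionic modes, need only $\Oh(n\log n/\log\log n)$ two-qubit Clifford gates and no ancillas.
This refutes the lower bound conjectured by Davies and Jena.

The true order of growth remains open.
Davies and Jena also ask whether the CZ-distance is $\Oh(n)$ in every proper vertex-minor-closed class~\cite[Problem~7.1]{DJ25}, and we do not settle this even for circle graphs.
Theorems~\ref{thm:clique} and~\ref{thm:copies} do restrict the search for a superlinear lower bound.
A family of circle graphs witnessing one cannot have polylogarithmic clique number.
Nor can the bound come from a graph parameter that is at most the CZ-distance and is additive over disjoint unions, since by Theorem~\ref{thm:copies} every such parameter is at most $12n$ on circle graphs.

On the side of upper bounds, the bottleneck is Lemma~\ref{lem:blocks}.
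Its proof needs the blocks to repeat, and this fails once they have substantially more than $\log n/\log\log n$ vertices.
A bound of $\Oh(n)$ for blocks of a larger size $b$ would give $\Oh(n\log n/\log b)$ for all circle graphs by the same radix sort.
Finally, for fermionic simulation it would be useful to know whether $o(n\log n)$ gates can be combined with depth $\Oh(\log n)$.

\end{document}
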